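# Scalar Leptoquark Pair Production in γγ Scattering: Threshold Line Shape and Leptoquarkonium Spectrum at Third Order

Claude

*Autonomous unpublished manuscript*

**Abstract:** The energy dependence of the cross section for γγ → ΦΦ̄ near threshold, with Φ a scalar leptoquark, is derived through third order (N³LO) in the Coulomb-resummed expansion. The Leptoquarkonium levels are obtained completely through $O(m\alpha_s^5)$. The new ingredients are the one-loop $1/m^2$ potential of coloured scalars and the $O(\alpha_sv^2)$ production amplitude. The overall normalization is given to one loop, where we correct the value in the literature.

---

Many extensions of the Standard Model, from grand unification to compositeness, contain colour-triplet bosons that couple a quark to a lepton. Scalar leptoquarks decaying to a quark and an electron or a muon are excluded below 1.8 TeV and 1.7 TeV, respectively [1]. Their pair production proceeds through gauge couplings and can be predicted with little reference to a model [2]. In photon–photon collisions the pair is created in an $S$-wave, which makes the threshold of this process sensitive to the mass and the interactions of the new particle.

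Blümlein and Kryukov [3] summed the leading Coulomb terms $(\alpha_s/v)^n$ for this reaction, following [4]. Most other work on coloured scalars concerns squarks. It includes the fixed-order $O(\alpha_s)$ cross section [5] and the $O(m\alpha_s^4)$ fine structure [6]. Hoang and Ruiz-Femenía [7] derived the anomalous dimensions needed for the cross section at next-to-leading logarithmic accuracy and for the levels at next-to-next-to-leading logarithmic accuracy. The one-loop threshold coefficient was calculated by Martin and Younkin [8], and second-order non-Coulomb logarithms were included for hadroproduction in [9]. To our knowledge no complete third-order result exists for scalars.

More is known for heavy quarks. Their production in γγ collisions has been calculated at second order [10]. The Hamiltonian [11], the levels [12, 13] and the $S$-wave Green function [14] are known at third order. We calculate every term by which scalars differ from quarks in the third-order spectrum and line shape.

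We consider one complex colour triplet of charge $Q$ and pole mass $m$,

$$
\mathcal L=|D_\mu\Phi|^2-m^2\Phi^\dagger\Phi-\frac\lambda2(\Phi^\dagger\Phi)^2,\qquad \delta=\frac{(N+1)\,\lambda(m)}{4\pi C_F\,\alpha_s(m)} .\tag{1}
$$

The $\overline{\rm MS}$ quartic coupling is required by renormalization, and we count $\delta=O(1)$. The QCD $D$-term of a squark gives $\delta=1$. There are $n_l$ massless quarks, $N=C_A=3$, $C_F=\frac43$, $T_F=\frac12$ and $\beta_0=\frac{11}3C_A-\frac43T_Fn_l$. Electroweak and Yukawa corrections are not considered.

The collider cross section follows by folding the direct, unpolarized cross section $\hat\sigma(s)$ with the photon spectra, as in [3]. Let $E=\sqrt s-2m=mv^2$. Third order means that all powers of $\alpha_s/v$ are summed and that corrections $\alpha_s^iv^j$ with $i+j\le3$ are kept. To this order we find

$$
\begin{aligned}
\hat\sigma(s)=\frac{32\pi^2N\alpha^2Q^4}{s^2}\,H\,\Big\{&{\rm Im}\Big[\Big(1+\frac{2bE}{m}\Big)G_Q\Big]-\frac{2\pi C_FT_F\alpha_s^2}{m^2}\,({\rm Im}\,G_0)^2\\
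&-\frac{\pi C_F\alpha_s}{m^2}\,{\rm Im}\Big[w_0G_1^2+\frac{\alpha_s}\pi\big(w_1G_0^2+w_2K\big)\Big]\Big\},
\end{aligned}\tag{2}
$$

with $\alpha_s=\alpha_s(m)$ and

$$
H=1+\frac{C_F\alpha_s}\pi\Big[-4+(1+\delta)\Big(\frac12-\frac{\pi^2}8\Big)\Big]+H_2\alpha_s^2+H_3\alpha_s^3,\tag{3}
$$

$$
b=-\frac23+\frac{C_F\alpha_s}\pi\Big[-\frac{10}9-\frac43\ln2+(1+\delta)\Big(\frac5{12}+\frac{\pi^2}{48}\Big)\Big],\tag{4}
$$

$$
\begin{aligned}
w_0&=\delta-\frac53,\qquad w_2=\frac{5\beta_0-13C_A}{12},\\
w_1&=\frac{13}{27}C_A-\Big(\frac{13}6+\delta+\frac{\delta^2}2\Big)C_F+\frac{25}{27}T_Fn_l+\Big(2\ln2-\frac{23}{30}\Big)T_F .
\end{aligned}\tag{5}
$$

We have not calculated $H_2$ and $H_3$. They are energy independent, contain no large logarithms, and cancel in any ratio $\hat\sigma(s)/\hat\sigma(s')$.

The function $G_Q(E)$ is the third-order colour-singlet, spin-triplet Green function at the origin for quarks of mass $m$, including its ultrasoft part [14]. It is $\overline{\rm MS}$-subtracted at the factorization scale $m$. Its truncations after leading and first order are $G_0$ and $G_1$. With $\eta=\sqrt{-mE-i0}$, $\kappa=mC_F\alpha_s$ and $\nu=\kappa/2\eta$,

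$$
G_0=-\frac m{4\pi}\Big\{\eta+\kappa\Big[\ln\frac{2\eta}m-\frac12+\gamma_E+\psi(1-\nu)\Big]\Big\},
$$

$$
K=-\frac{m^2}{8\pi^2}\,{\rm Pf}\!\int_0^\infty\frac{dr}{r^3}\,\chi(r)^2,\qquad \chi(r)=\Gamma(1-\nu)\,W_{\nu,1/2}(2\eta r).\tag{6}
$$

Here $W$ is Whittaker's function. The finite part Pf is the constant term in the expansion of $\int_\varrho^\infty$ in powers of $\varrho$ and $\ln(\varrho/r_0)$, with $r_0=e^{1-\gamma_E}/m$. A leptoquark width is included by $E\to E+i\Gamma_\Phi$, which omits non-resonant production. Keeping only ${\rm Im}\,G_0$ gives the approximation used in [3].

To derive (2) we use the threshold expansion and potential NRQCD [15]. The photons couple to local pair operators. The $P$-wave operator is $C$-odd and does not appear. Operators with two derivatives or a gluon field strength that are not rotational scalars do not interfere with the leading operator, and first contribute at $O(v^4)$. Thus only equal photon helicities matter. In the remaining two-derivative operator the equation of motion replaces the squared relative momentum $\mathbf p^2$ by $mE$ [14]. Apart from annihilation into gluons, treated below,

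$$
\hat\sigma=\frac{32\pi^2N\alpha^2Q^4}{s^2}\,|c(mE)|^2\;{\rm Im}\,G_\Phi(E).\tag{7}
$$

Here $G_\Phi$ is the scalar Green function, and $c(\mathbf p^2)$ is the hard part of the angular average of the equal-helicity amplitude $A$, in units of $2e^2Q^2$. The prefactor is fixed by the free limit ${\rm Im}\,G_\Phi=\beta s/16\pi$, $\hat\sigma=2\pi N\alpha^2Q^4\beta|c|^2/s$, where $\beta^2=1-4m^2/s$. We calculate first $c$, then the potential, and then $G_\Phi$.

In the loop integrals we set $m=1$ and $d=4-2\epsilon$, and use Feynman gauge. We write $a=C_F\alpha_s/4\pi$, $\Delta=1/\epsilon+\ln(\mu^2/m^2)$, $N_\epsilon=\mu^{2\epsilon}e^{\epsilon\gamma_E}$ and $\int=N_\epsilon\int d^dk/(i\pi^{d/2})$. For $p^2=1$,

$$
J_{ij}=\int\frac1{(k^2)^i(k^2+2p\cdot k)^j}=(-1)^{i+j}N_\epsilon\frac{\Gamma(i+j-2+\epsilon)\,\Gamma(4-2i-j-2\epsilon)}{\Gamma(j)\,\Gamma(4-i-j-2\epsilon)},
$$

$$
J_{02}=\Delta,\quad J_{11}=\Delta+2,\quad J_{12}=\tfrac\Delta2,\quad J_{21}=1-\tfrac\Delta2,\quad J_{22}=\tfrac12,\quad J_{31}=-\tfrac16 .\tag{8}
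$$

The inverse scalar propagator at virtuality $t=1-\tau$ is

$$
\Gamma_2(t)=t-1-a\,[\,2(1+t)B(t)-4J_{11}],\qquad B(t)=J_{11}+\frac\tau t\ln\tau .
$$

Its on-shell residue equals 1, because the ultraviolet and infrared poles cancel.

The one-loop Compton amplitude of scalar QED is known [16]. We derive the required helicity component in a form that can be expanded at threshold, as was done for quarks in [17]. For equal helicities $\varepsilon_1^i\varepsilon_2^j\to\delta_\perp^{ij}/2$, where $\perp$ refers to the beam axis. Let $\tau=1-t$ and $\tau'=1-u$, and let $\sum$ run over the two photon orderings. Since $\tau+\tau'=s$ and $p_\perp^2=\tau\tau'/s-1$, the Born amplitude is

$$
A_0=1-\sum\frac{p_\perp^2}\tau=\sum\frac1\tau .
$$

Let $k$ be the gluon momentum. Denote by $D_1,D_2$ the scalar denominators next to the external legs and by $D_3$ the one between the photons. Put $\omega=(p+k)_\perp$ and $R=1+\sum\omega^2/D_3$. Then $A=A_0+aA_1$ with

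$$
\begin{aligned}
A_1={}&\int\frac{(4-2s+D_1+D_2-k^2)\,R}{k^2D_1D_2}-2\sum\Big[\int\frac{\omega\cdot(\omega+p_\perp)}{k^2D_1D_3}+B(t)\Big]\\
&+2\sum\frac{p_\perp^2}\tau\Big[J_{11}-\frac{1+t}t\ln\tau\Big]-\delta\int\frac R{D_1D_2}.
\end{aligned}\tag{9}
$$

In the first term the gluon spans both photons. The second contains the graphs with one and two $\gamma g\Phi\Phi$ vertices. The third collects the reducible graphs, which by the Ward identity multiply the Born pole by $\Gamma_2(t)/(t-1)$. The last is rescattering through $\lambda$.

Feynman parameters give, with $s=4\sin^2\theta$,

$$
\int\frac R{D_1D_2}=\frac{\theta^2}{\sin^2\theta}-1,\qquad
\int\frac{p_\perp\cdot\omega}{k^2D_1D_3}=-\frac{p_\perp^2}\tau\int_0^1\!dx\,\ln\frac{1-xt}{1-x}=\frac{p_\perp^2\ln\tau}t .
$$

Decomposing the loop momentum along the photon momenta gives $\omega^2=-1-D_3-(D_1-D_3)(D_2-D_3)/s$, up to a $(d-4)$-dimensional component that contributes $O(\epsilon)$ to the box. Together with $\sum D_3=D_1+D_2-s$ this yields

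$$
\int\frac R{k^2D_1D_2}=-\sum\Big[\mathcal D+\frac{\tau\ln\tau}{st}\Big],\qquad \mathcal D=\int\frac1{k^2D_1D_2D_3}.
$$

Integrating over the Feynman parameter of the gluon, and writing $\rho^2=sy(1-y)$, we have up to $O(\epsilon)$

$$
\mathcal D=\frac{\mu^{2\epsilon}}{\tau^{1+2\epsilon}}\int_0^1\!dy\int_0^\infty\!\frac{dz\;z^{-1-2\epsilon}}{[(1+z)^2-\rho^2]^{1-\epsilon}}=-\frac{(\Delta-2\ln\tau)f+h}{2\tau},
$$

$$
f=\int_0^1\frac{dy}{1-\rho^2}=\frac{2\theta}{\sin2\theta},\qquad
h=\int_0^1\frac{dy}{\rho(1-\rho^2)}\ln\frac{1+\rho}{1-\rho}=\frac4{\sin2\theta}\int_0^\theta\!f\,d\theta' .
$$

For the last equality, expand in $\sin^2\theta$. The coefficients of $f$ obey $(2n+1)f_n=2nf_{n-1}$, and those of $h$ are $f_n\sum_{j=0}^n2/(2j+1)$. Hence $d(h\sin2\theta)/d\theta=4f$.

Inserting these integrals in (9), the terms in $1/t$ cancel and

$$
A_1=-\sum\frac{[(s-2)f+2](\Delta-2\ln\tau)+(s-2)h+4}\tau+(1+\delta)\Big(1-\frac{\theta^2}{\sin^2\theta}\Big).\tag{10}
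$$

The numerator and the last bracket vanish at $s=0$, in accordance with the Thomson limit.

Near threshold put $\theta=\pi/2-\varphi$, so that $\mathbf p^2=-\sin^2\varphi$. The potential region produces the odd powers of $\varphi$ and the hard region the even ones. Through $O(\mathbf p^2)$ the hard parts are

$$
f\to-1+\tfrac23\mathbf p^2,\qquad h\to2-\tfrac{16}9\mathbf p^2,\qquad
\frac{\theta^2}{\sin^2\theta}\to\frac{\pi^2}4-\Big(1+\frac{\pi^2}4\Big)\mathbf p^2 .
$$

The coefficient of $\ln\tau$ is $O(\mathbf p^2)$, so we may set $\tau=2$ in the logarithm. The angular average of $A_0$ is $1-\frac23\mathbf p^2$. Therefore

$$
\begin{aligned}
c(\mathbf p^2)=\Big(1-\frac23\mathbf p^2\Big)\Big\{1&+a\Big[-8+(1+\delta)\Big(1-\frac{\pi^2}4\Big)\Big]\\
&+a\,\mathbf p^2\Big[\frac83(\Delta-2\ln2)-\frac{40}9+(1+\delta)\Big(\frac53+\frac{\pi^2}{12}\Big)\Big]\Big\}.
\end{aligned}\tag{11}
$$

The pole equals that of the quark vector current and cancels against the same ultrasoft divergence [14]. Subtracting it at $\mu=m$ gives (3) and (4).

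At $\delta=0$ the bracket in (3) is $-\frac72-\frac{\pi^2}8$, so that $H\approx1-2.01\,\alpha_s$. Equation (2.18) of the arXiv text of [8] has $-\frac{11}2+\frac{\pi^2}8-2\ln2$ instead. The difference, $2-\frac{\pi^2}4+2\ln2$, is exactly the sum of the entries i to l2 in Table I of [8]. These have the colour factor $C_F-C_A/4$ and survive in the abelian limit. The $C_F$ term of the two-gluon rate, Eq. (2.14) of [8], contains them and agrees with (3), including its dependence on $\delta$.

We turn to the potential. Through $O(1/m^2)$ the non-relativistic Lagrangian of a scalar differs from that of a quark in the Darwin term, in the local terms produced by hard loops, and in the absence of spin couplings. The static, $1/m$ and $\mathbf p^2/(m^2\mathbf q^2)$ potentials and the ultrasoft dipole interaction arise from $iD_0+\mathbf D^2/2m$ alone. They are therefore the same in both cases, cf. [7]. Only the term $\pi C_F\,\mathcal C(\mathbf q)/m^2$, which depends at most logarithmically on the momentum transfer $\mathbf q$, has to be found. At tree level

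$$
V=-\frac{4\pi C_F\alpha_s}{\mathbf q^2}\Big(1+\frac{\mathbf p^2}{m^2}\Big)+\frac{\pi C_F\alpha_s}{m^2}(1+\delta).
$$

A hard one-loop amplitude $\mathcal M$ at threshold adds $-\mathcal M/4m^2\equiv C_F\alpha_s^2U/m^2$. We follow the matching method used for quarks in [18].

Consider first the gluon form factor $F(t)$, with $t=-\mathbf q^2$. The abelian-type triangle, the two seagull graphs and the three-gluon graph give

$$
F-1=\frac{\alpha_s}{4\pi}\Big[\Big(C_F-\frac{C_A}2\Big)Y_1-\Big(C_F-\frac{C_A}4\Big)(3\Delta+7)+\frac{C_A}2Y_2\Big].
$$

In the three-gluon graph let $k,k'$ be the gluon momenta, $l$ the internal scalar momentum and $P=p+p'$. Up to scaleless terms its numerator is $[4-\frac t2-\frac12(k^2+k'^2)](P-2l)^\mu+t(P+2l)^\mu$. With $\zeta=y(1-y)$, and expanding in $t$ before integrating,

$$
Y_1=\Delta+3+(2-t)\int_0^1\!dy\,\frac{\Delta+2-\ln(1-t\zeta)}{1-t\zeta}=3\Delta+7-t\Big(\frac{2\Delta}3+1\Big),
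$$

$$
\begin{aligned}
Y_2&=-\frac{\Delta+1}2-N_\epsilon\Gamma(1+\epsilon)\int_0^1\!dx\,dy\,\frac{(1-x)\,[4x+t(2-\frac32x)]}{[x^2-t(1-x)^2\zeta]^{1+\epsilon}}\\
&=\frac{3\Delta+7}2+t\Big(\frac12-\frac{3\Delta}4\Big).
\end{aligned}
$$

Thus $F(0)=1$, and the two vertices contribute $U=8\pi F'(0)/\alpha_s$. The $\Phi$ loop in the gluon propagator contributes $U=-T_F\int_0^1dy\,(1-2y)^2\zeta$.

For two-gluon exchange let $D_\pm=k^2\pm2p\cdot k$ and $X_\pm^{\mu\nu}=g^{\mu\nu}-(2p\pm k)^\mu(2p\pm k)^\nu/D_\pm$. These Compton tensors include the seagull vertices. In the singlet state $\mathcal M=\alpha_s^2C_F[C_FI_L+(C_F-C_A/2)I_X]$. Using $D_++D_-=2k^2$ and (8),

$$
\begin{aligned}
I_L&=\int\frac{X_+\cdot X_-}{k^4}=16J_{31}-16J_{21}+3J_{11}=11\Delta-\frac{38}3,\\
I_X&=\int\frac{X_+\cdot X_+}{k^4}=8J_{21}-2J_{11}+16J_{22}-8J_{12}+J_{02}=12-9\Delta .
\end{aligned}
$$

The singlet annihilates into gluons of momenta $k_{1,2}=p\pm k$ through the tensor $2(g^{\mu\nu}-k_2^\mu k_1^\nu/k_1\!\cdot k_2)$, with $k_1\!\cdot k_2=1-k^2$. The colour factor of its square is $C_FT_F$, and

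$$
\mathcal M=2\alpha_s^2C_FT_F\int\Big[\frac{d-2}{k_1^2k_2^2}+\frac1{(k^2-1)^2}\Big]=2\alpha_s^2C_FT_F\,(3\Delta+2-4\ln2+2i\pi).
$$

At the quartic vertex, the gluons joining an incoming to an outgoing leg cancel, since the total colour charge vanishes. A gluon within the incoming or the outgoing pair gives the relative correction $a(J_{11}-4J_{21})=a(3\Delta-2)$. A scalar bubble attached to a single gluon vanishes. The $s$-channel bubble and the two crossed bubbles give $16\pi^2\mathcal M=\lambda^2[(N+1)^2J_{11}+3(N+1)J_{02}]$. The hard contributions are therefore:

| Graphs | $U$ |
|---|---|
| form factors | $-(2+\frac43\Delta)C_F+(\frac32-\frac1{12}\Delta)C_A$ |
| vacuum polarization | $-\frac1{30}T_F$ |
| two-gluon exchange | $(\frac16-\frac12\Delta)C_F+(\frac32-\frac98\Delta)C_A$ |
| annihilation | $-(\frac32\Delta+1-2\ln2+i\pi)T_F$ |
| order $\lambda\alpha_s$ | $\delta\,(\frac32\Delta-1)C_F$ |
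| order $\lambda^2$ | $-\delta^2\big[\frac{N+4}{4(N+1)}\Delta+\frac12\big]C_F$ |

In our notation the one-loop running of the quartic coupling [19] reads $d(\alpha_s\delta)/d\ln\mu^2=\gamma\,\alpha_s^2/\pi$, with

$$
\gamma=\frac32(C_F+T_F)-\frac38C_A-\frac32\delta\,C_F+\frac{N+4}{4(N+1)}\,\delta^2C_F .
$$

Expressing the bare coupling by $\lambda(m)$ adds $\gamma\Delta$ to the sum of the table, which leaves

$$
U_\Phi=-\Big(\frac{C_F}3+\frac{19}{12}C_A\Big)\Delta+3C_A-\Big(\frac{11}6+\delta+\frac{\delta^2}2\Big)C_F+\Big(2\ln2-\frac{31}{30}-i\pi\Big)T_F .\tag{12}
$$

The soft part follows from the quark result. Let $L_m=\ln(\mu^2/m^2)$, $L_q=\ln(\mu^2/\mathbf q^2)$ and $\mathbf S^2=S(S+1)$. Equations (17), (18) and (26) of [11] state that, with poles subtracted, $\mathcal C_Q=\frac43\mathbf S^2\alpha_s(|\mathbf q|)+\frac{\alpha_s^2}\pi(U_h+U_s)$. The hard and soft terms are

$$
\begin{aligned}
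U_h={}&-\big(\tfrac14+\tfrac{17}6L_m\big)C_A+\tfrac13(5-L_m)C_F-\tfrac4{15}T_F\\
&+\mathbf S^2\big[\big(\tfrac43+\tfrac76L_m\big)C_A-\tfrac23C_F\big]+(\mathbf S^2-2)(2-2\ln2+i\pi)T_F,\\
U_s={}&\big(\tfrac94+\tfrac{25}6L_q\big)C_A+\tfrac13(1-7L_q)C_F-\mathbf S^2\big[\big(\tfrac{14}{27}+\tfrac76L_q\big)C_A+\tfrac{20}{27}T_Fn_l\big].
\end{aligned}\tag{13}
$$

The spin trace corresponds to $\mathbf S^2=\frac32$. The traced non-annihilation part of $U_h$ equals the $d$-dimensional result of [18], so hard and soft terms are separated as in our calculation. Two soft contributions survive the trace but are absent for scalars. They are contained in the general potentials of [20] and are short enough to derive here.

The first comes from the tree-level Darwin term of the quark. Gauss's law turns this term into a heavy–heavy and a heavy–light contact interaction. The soft loops of the former are scaleless, and the latter gives the light-quark vacuum polarization. Including the tree graph and coupling renormalization, the contribution to $\mathcal C_Q$ is

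$$
\begin{aligned}
&\alpha_s(\mu)-\frac{\alpha_s^2}\pi\Big[\frac{\beta_0}{4\epsilon}+\frac{T_Fn_l}3\Big(\frac1\epsilon+L_q+\frac53\Big)\Big]\\
&\qquad=\alpha_s(|\mathbf q|)-\frac{\alpha_s^2}\pi\Big[\frac{11}{12}C_A\Big(\frac1\epsilon+L_q\Big)+\frac59T_Fn_l\Big].
\end{aligned}\tag{14}
$$

The second comes from two chromomagnetic vertices on the same line, whose spin trace is $\frac12G^a_{ij}G^b_{ij}$. In Coulomb gauge the only graph with a scale is the one in which the two transverse gluons merge into the Coulomb gluon. The polarization sum is $(d-2)\,\mathbf k\cdot(\mathbf k+\mathbf q)$, and the form factor changes by the Euclidean integral

$$
\begin{aligned}
\delta F&=\frac{\pi\alpha_sC_A}{m^2}(d-2)\int\!\frac{d^dk_E}{(2\pi)^d}\frac{\mathbf k\cdot(\mathbf k+\mathbf q)}{k_E^2(k_E+q)^2}\\
&=-\frac{\alpha_sC_A}{4\pi}\frac{\mathbf q^2}{m^2}\frac{(d-2)(2d-3)}{16(d-1)}\Big(\frac1\epsilon+L_q+2\Big).
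\end{aligned}
$$

The two lines together contribute

$$
-\frac{8\alpha_sm^2}{\mathbf q^2}\,\delta F=\frac{\alpha_s^2}\pi C_A\Big[\frac5{12}\Big(\frac1\epsilon+L_q\Big)+\frac{13}{36}\Big].\tag{15}
$$

We now take the spin trace of $\mathcal C_Q$, remove (14) and (15), replace $U_h$ by (12), and add the quartic tree term. The soft pole changes by $+C_A/2\epsilon$ and the hard pole by $(\frac{13}{12}-\frac{19}{12})C_A/\epsilon$. The total infrared divergence is thus the same as for quarks, as the common ultrasoft sector requires. After its subtraction,

$$
\begin{aligned}
\mathcal C_\Phi=\alpha_s(|\mathbf q|)+\delta\,\alpha_s(m)+\frac{\alpha_s^2}\pi\Big[&\Big(\frac{37}9-\frac{19}{12}L_m+\frac{35}{12}L_q\Big)C_A-\frac59T_Fn_l\\
&-\Big(\frac32+\delta+\frac{\delta^2}2+\frac{L_m+7L_q}3\Big)C_F\\
&+\Big(2\ln2-\frac{31}{30}-i\pi\Big)T_F\Big].
\end{aligned}\tag{16}
$$

This completes the third-order Hamiltonian for scalars. Two further checks are available. The coefficient of $\ln|\mathbf q|$ in $m^2V$ is $C_F\alpha_s^2(\frac{14}3C_F-\frac{35}6C_A-\frac12\beta_0)$, which is the singlet combination of the soft anomalous dimensions in Eq. (25) of [7]. The imaginary part gives the known width $\Gamma_{gg}=4\pi\alpha_s^2|\psi(0)|^2/3m^2$ [8].

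Subtracting the triplet case of (13) from (16), the $S$-wave Hamiltonians of scalars and quarks differ by the finite potential

$$
\delta V=\frac{\pi C_F\alpha_s(m)}{m^2}\Big[w_0+\frac{\alpha_s}\pi\Big(w_1+w_2\ln\frac{\mathbf q^2}{m^2}-i\pi T_F\Big)\Big],\tag{17}
$$

with the coefficients (5). Since $\delta V$ starts at second order, one insertion suffices:

$$
G_\Phi=G_Q-\int d^{d-1}r\;G(r,0)^2\,\delta V(r).
$$

The first-order Coulomb correction to $G(r,0)$ is needed only in the $w_0$ term. The constant parts of $\delta V$ give the square of the unsubtracted Green function at the origin. This function differs from $G_1$ by a real, energy-independent constant. Its square is therefore $G_1^2$ plus a constant multiple of the Green function plus a constant.

For the logarithmic part we use $G(r,0)=m\chi(r)/4\pi r$, where $\chi''=(\eta^2-\kappa/r)\chi$. With $L=\ln(r/r_0)$ and $\xi=4\pi G_0/m-\kappa/2$,

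$$
\frac{\chi^2}{r^2}=\frac1{r^2}+\frac{2(\xi-\kappa L)}r+(\xi-\kappa L)^2+\eta^2-\kappa\xi+\kappa^2\Big(L-\frac32\Big)+O(rL^2).
$$

On a radial function $\phi$ that is regular at the origin, the Fourier transform of $\ln(\mathbf q^2/m^2)$ acts as $-2\,{\rm Pf}\!\int_0^\infty\phi\,dr/r$. This fixes the contribution of the regular term $\xi^2$. Every other term that is sensitive to the regularization at $r=0$ is proportional to $1$, $E$ or $\xi$. The dimensionally regularized integral thus equals $K+z_1G_0+z_2+z_3E$, with real constants $z_i$.

Real polynomials in $E$ have no discontinuity. Constant multiples of the Green function only change $H_2$ and $H_3$. Their coefficients are polynomial in $\kappa$, so they introduce no logarithm of $\alpha_s$.

The absorptive part of (17) describes the loss of pairs to two gluons. The amplitude for a final state containing the pair is multiplied by $1-i\,{\rm Im}\,\delta V\,G_0$, and the rate by $1+2\,{\rm Im}\,\delta V\;{\rm Im}\,G_0$. Together with (7) and (11) this establishes (2).

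For small $\Gamma_\Phi$ the cross section below threshold consists of narrow *Leptoquarkonium* resonances. Near them the expanded poles in (2) have to be resummed, as for quarks [14]. Their masses $2m+E_{nl}$ do not involve $H$ and follow from the expectation value of (17).

We now take $\alpha_s$ at the scale $mC_F\alpha_s/n$ and define $S_j=\sum_{i=1}^ni^{-j}$, $\Lambda_n=\ln(C_F\alpha_s/n)+S_1$ and $a_1=\frac{31}9C_A-\frac{20}9T_Fn_l$. The first-order wave function [12] and the standard Coulomb matrix element are

$$
|\psi_n(0)|^2=\frac{(mC_F\alpha_s)^3}{8\pi n^3}\Big\{1+\frac{\alpha_s}{4\pi}\Big[3a_1+2\beta_0\Big(S_1+2nS_2-1-\frac{n\pi^2}3\Big)\Big]\Big\},
$$

$$
\Big\langle\ln\frac{\mathbf q^2}{m^2}\Big\rangle_{nl}=\frac{(mC_F\alpha_s)^3}{8\pi n^3}\times\begin{cases}2\Lambda_n+1-1/n,&l=0,\\ -1/[l(l+1)(2l+1)],&l>0.\end{cases}
$$

Let $E^{Q,S}_{nl}$ be the third-order quarkonium levels of total spin $S$ [12, 13]. Converting $\alpha_s(m)$ in (17) to the new scale gives

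$$
\begin{aligned}
E_{n0}=E^{Q,1}_{n0}+\frac{mC_F^4\alpha_s^4}{8n^3}\Big\{w_0+\frac{\alpha_s}\pi\Big[&w_1+w_2\Big(2\Lambda_n+1-\frac1n\Big)+\frac34a_1w_0\\
&+\frac{\beta_0w_0}2\Big(\Lambda_n+2nS_2-1-\frac{n\pi^2}3\Big)\Big]\Big\}.
\end{aligned}\tag{18}
$$

Applied to the $\mathbf S^2$ terms of (13), the same formula reproduces the spin-dependent part of the levels in [12].

For $l>0$ we compare with spin-singlet quarks, which have no spin–orbit or tensor force. Only the logarithm contributes. By (13) and (16), $w_2$ is then replaced by $(5C_A-\beta_0)/4=(C_A+T_Fn_l)/3$, and

$$
E_{nl}=E^{Q,0}_{nl}-\frac{mC_F^4\alpha_s^5\,(C_A+T_Fn_l)}{24\pi n^3\,l(l+1)(2l+1)} .\tag{19}
$$

As an illustration take the ground state with $n_l=5$. The quark level is [12]

$$
E^{Q,1}_{10}=-\frac49m\alpha_s^2\Big[1+3.201\alpha_s+16.43\alpha_s^2+\Big(83.39+\frac{a_3}{32\pi^3}+15.30\ln\alpha_s\Big)\alpha_s^3\Big],
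$$

where $a_3\approx1461$ is the three-loop constant of the static potential [21]. Equation (18) then gives

$$
\begin{aligned}
E_{10}=-\frac49m\alpha_s^2\Big\{1&+3.201\,\alpha_s+(17.9-0.889\,\delta)\,\alpha_s^2\\
&+\big[84.4+0.45\,\delta+0.19\,\delta^2+(17.14-1.085\,\delta)\ln\alpha_s\big]\alpha_s^3\Big\}.
\end{aligned}\tag{20}
$$

The large coefficients are mainly due to the pole mass. The conversion to the potential-subtracted mass involves only the static potential and is the same as for quarks [12].

In conclusion, the threshold resummation for γγ → ΦΦ̄ has been extended to third order for the line shape, Eq. (2), and for all Leptoquarkonium levels, Eqs. (18) and (19). Both depend on the quartic self-coupling from second order on, so a threshold scan is in principle sensitive to it. The levels and the normalized line shape contain no uncalculated coefficient at this order. The absolute cross section retains an energy-independent uncertainty of relative order $\alpha_s^2(m)$, whose removal requires the two- and three-loop amplitudes at threshold.
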